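\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[top=30truemm,bottom=30truemm,left=20truemm,right=20truemm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bbV}{\mathbb{V}}
\newcommand{\lam}{{\bm{\lambda}}}
\newcommand{\QS}{\mathcal{S}}
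\newcommand{\fM}{\mathfrak{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}

\title{Stability, Reflections and Finiteness for Quiver Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the reflection functors of Terada--Yamakawa to non-invertible parameters by means of a stability condition, and prove that they are Poisson and satisfy the Coxeter relations. We also classify the quivers with multiplicities for which some parameter makes all modules locally free. Their generic quiver schemes are of finite type and are locally modelled on Nakajima's quiver varieties, whereas an arbitrary quiver scheme need not be Noetherian.
\end{abstract}

\subsection*{Keywords}
Quiver scheme, GLS preprojective algebra, Reflection functor, Stability, Finite generation

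\section{Introduction}

Let $\sQ$ be a finite quiver without edge-loops in which every vertex $i\in I$ carries a positive integer $d_i$, its multiplicity. Write $R_i=\C[\epsilon_i]/(\epsilon_i^{d_i})$ and $R_\bd=\bigoplus_{i}R_i$. Building on work of Yamakawa~\cite{Yam} and Geiss--Leclerc--Schr\"oer~\cite{GLS}, Hausel--Wong--Wyss~\cite{HWW} attached to $\lam\in R_\bd$ and $\bv\in\Z_{\ge0}^I$ the \emph{quiver scheme} $\QS(\lam,\bv)$. It is the affine Hamiltonian reduction of a vector space by $\prod_i\GL_{v_i}(R_i)$, and it is a Nakajima quiver variety when all $d_i$ equal $1$. In general the group is not reductive, and finite generation of the coordinate ring is left open in \cite{HWW}.

The pair $(\sQ,\bd)$ determines a symmetrizable generalized Cartan matrix, whose Weyl group $W$ acts on $\lam$ and $\bv$. The first main theorem of Terada--Yamakawa~\cite{TY} gives an isomorphism
\[
\calF_i\colon \QS(\lam,\bv)\xrightarrow{\sim}\QS(s_i\lam,s_i\bv)
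\]
\emph{provided that $\lambda_i$ is a unit of $R_i$}. They conjecture that these maps satisfy the Coxeter relations. Their second main theorem, called regularization, removes the multiplicities from a leg of constant multiplicity attached to a vertex of multiplicity one. It shows that certain quiver schemes are varieties.

Without multiplicities, the Weyl group symmetry is due to Crawley-Boevey--Holland~\cite{CBH}, Lusztig~\cite{Lus}, Maffei~\cite{Maf} and Nakajima~\cite{Nak}, and a stability parameter allows one to reflect also when $\lambda_i=0$. The underlying functors on modules are studied in \cite{BK,SY} for $\lam=0$ and in \cite{CBK} for all $\lam$. With multiplicities, such functors are defined in \cite{GLS} for $\lam=0$. More recently, Negu\c{t}~\cite{Neg} has treated reflection functors and braid relations for framed non-simply-laced quiver varieties with generic stability, and Hoskins--Jackson--Vernet~\cite{HJV} have constructed quotients of open subsets of the moment map fibres by non-reductive geometric invariant theory.

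Our first result allows an arbitrary $\lam$; in particular $\lambda_i$ may be nonzero and nilpotent. For $\theta\in\R^I$ we define a Poisson scheme $\QS^\theta(\lam,\bv)$ with $\QS^0(\lam,\bv)=\QS(\lam,\bv)$. We use the stability of King~\cite{King}, tested on all submodules, which differs from that of \cite{HJV}. Call a vertex $i$ \emph{admissible} for $(\theta,\lam)$ if $(\theta_i,\lambda_i(0))\ne(0,0)$.

\begin{thm}[see Section~\ref{sec:refl}]\label{thm:A}
Let $(\sQ,\bd)$, $\theta$, $\lam$ and $\bv$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] For every admissible vertex $i$ there is an isomorphism of Poisson schemes
\[
\calF_i\colon\QS^\theta(\lam,\bv)\xrightarrow{\sim}\QS^{s_i\theta}(s_i\lam,s_i\bv).
\]
\item[\rm(ii)] A composite $\calF_{i_n}\cdots\calF_{i_1}$ of such maps depends only on $s_{i_n}\cdots s_{i_1}\in W$.
\item[\rm(iii)] Admissibility cannot be weakened: for every $d_i$ and every non-unit $\lambda_i$ there is an example with $\theta=0$ in which the two schemes in {\rm(i)} are not isomorphic.
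\end{enumerate}
\end{thm}

For $\theta=0$, part (i) recovers the map of \cite{TY} and part (ii) is the conjecture made there. Both parts already hold for the quotient stacks. For a framed quiver with the usual stability they apply to the whole Weyl group and to every $\lam$ (Example~\ref{ex:framed}).

Our second result concerns the removal of multiplicities. A \emph{cluster} is a connected component of the full subquiver on $\{i : c\mid d_i\}$, for some $c\ge1$. We call $(\sQ,\bd)$ \emph{laminar} if any two clusters are disjoint or one contains the other. This holds in all finite and affine types, and whenever adjacent multiplicities are equal or coprime. It fails for a chain with multiplicities $2,6,3$. Let $\Pi^\lam$ denote the deformed GLS preprojective algebra.

\begin{thm}[see Section~\ref{sec:reg}]\label{thm:B}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $(\sQ,\bd)$ be laminar and fix $\bv$. If $\lam$ avoids an explicit finite set of hyperplanes, whose equations do not involve the top coefficients of the $\lambda_i$, then all $\Pi^\lam$-modules of rank at most $\bv$ are locally free. In that case $\QS^\theta(\lam,\bv)$ is quasi-projective for every $\theta$, and its completed local rings at closed points are those of multiplicity-free quiver schemes.
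\item[\rm(ii)] If $(\sQ,\bd)$ is not laminar, then for every $\lam$ there is a finite dimensional $\Pi^\lam$-module which is not locally free.
\item[\rm(iii)] There are non-Noetherian quiver schemes, whether the moment map fibre is given its natural or its reduced scheme structure.
\end{enumerate}
\end{thm}

For a leg as in \cite{TY}, the hyperplanes are among those excluded there. Our identification with quiver varieties is only local, while theirs is global. We do not decide whether generic quiver schemes of non-laminar quivers are of finite type.

Section~\ref{sec:qs} fixes notation and defines $\QS^\theta(\lam,\bv)$. Theorem~\ref{thm:A} is proved in Section~\ref{sec:refl} and Theorem~\ref{thm:B} in Section~\ref{sec:reg}. All modules are finite dimensional over $\C$.

\section{Quiver schemes}\label{sec:qs}

In this section we review the setting of \cite{GLS,HWW,TY} and add a stability parameter to it.

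\subsection{Preliminaries}\label{subsec:pre}

Let $\Omega$ be the set of arrows of $\sQ$ and $H=\Omega\sqcup\ov\Omega$ that of its double, with source and target maps $s,t$. The function $\sgn$ equals $1$ on $\Omega$ and $-1$ on $\ov\Omega$. For $h\in H$ put
\[
d_h=\gcd(d_{s(h)},d_{t(h)}),\qquad f_h=d_{t(h)}/d_h,\qquad R_h=R_{\ov h}=\C[\epsilon_h]/(\epsilon_h^{d_h}).
\]
The Cartan matrix has entries $c_{ii}=2$ and $c_{ij}=-\sum_{h\colon i\to j}f_h$ for $i\neq j$, where $h$ runs over $H$. Its symmetric form is $(\beta,\gamma)=\sum_{i,j} d_ic_{ij}\beta_i\gamma_j$.

If $t(h)=i$, then setting $\epsilon_h=\epsilon_i^{f_h}$ makes $R_i$ a free $R_h$-module with basis $1,\epsilon_i,\dots,\epsilon_i^{f_h-1}$. Let $\tau_h\colon R_i\to R_h$ be the coefficient of the last basis vector. Then
\begin{equation}\label{eq:dual}
\sum_{k=0}^{f_h-1}\epsilon_i^k\,\tau_h(\epsilon_i^{f_h-1-k}x)=x\qquad(x\in R_i).
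\end{equation}

A \emph{representation} $M$ consists of $R_i$-modules $M_i$ and $R_h$-linear maps $B_h\colon M_{s(h)}\to M_{t(h)}$ for $h\in H$. Its \emph{rank} is the rational vector $\rk M=(\dim M_i/d_i)_{i\in I}$. It is \emph{locally free} if each $M_i$ is free over $R_i$. Put
\[
\mu_i=\sum_{t(h)=i}\sgn(h)\sum_{k=0}^{f_h-1}\epsilon_i^kB_hB_{\ov h}\,\epsilon_i^{f_h-1-k},
\qquad
\wt M_i=\bigoplus_{t(h)=i}R_i\otimes_{R_h}M_{s(h)}.
\]
Define $R_i$-linear maps $a_i\colon\wt M_i\to M_i$ and $b_i\colon M_i\to\wt M_i$ by their $h$-components
\[
x\otimes m\mapsto\sgn(h)\,xB_hm,\qquad
m\mapsto\sum_{k=0}^{f_h-1}\epsilon_i^k\otimes B_{\ov h}\,\epsilon_i^{f_h-1-k}m .
\]
We recover $B_{\ov h}$ from the $h$-component of $b_i$ by applying $\tau_h\otimes1$. By \eqref{eq:dual}, giving the arrows incident to $i$ is the same as giving an arbitrary pair of $R_i$-linear maps $(a_i,b_i)$; compare \cite[Section~5]{GLS}. We have
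\begin{equation}\label{eq:ab}
\mu_i=a_ib_i,\qquad \dim\wt M_i/d_i=-\sum_{j\ne i}c_{ij}(\rk M)_j .
\end{equation}

For $\bv\in\Z_{\geq0}^I$ let $\bbV_i=R_i^{v_i}$ and
\[
\bM=\bigoplus_{h\in H}\Hom_{R_h}(\bbV_{s(h)},\bbV_{t(h)}),\qquad G=\prod_iG_i,\qquad G_i=\GL_{v_i}(R_i).
\]
Write $\g=\bigoplus_i\g_i$ for the Lie algebra of $G$. For matrices over $\C[\epsilon]/(\epsilon^d)$, let $\langle X,Y\rangle$ be the coefficient of $\epsilon^{d-1}$ in the trace of $XY$. By \cite[Section~2]{TY}, the form $\omega=\sum_{h\in\Omega}\langle \mathrm dB_h\wedge \mathrm dB_{\ov h}\rangle$ on $\bM$ is symplectic, the arrows incident to $i$ contribute $\langle \mathrm da_i\wedge \mathrm db_i\rangle$ to it, and $\mu=(\mu_i)$ is a moment map for $G$.

\subsection{Semistable modules and quiver schemes}

Let $\lam\in R_\bd$, with $\lambda_i=\sum_k\lambda_{i,k}\epsilon_i^k$. We call $\mu_i=-\lambda_i$ the \emph{relation at $i$}. A \emph{$\Pi^\lam$-module} is a representation satisfying the relations at all vertices. Since $\C^\times\subset G$ acts trivially on $\bM$, the rank $\bv$ of a locally free $\Pi^\lam$-module satisfies
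\begin{equation}\label{eq:level}
\sum_iv_i\lambda_{i,d_i-1}=0 .
\end{equation}

For $\theta\in\R^I$ put $\theta(M)=\theta\cdot\rk M$. A $\Pi^\lam$-module $M$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(P)\le0$ for every submodule $P$, locally free or not. These modules form an abelian category, whose simple objects are called \emph{stable}. For a fixed rank only finitely many signs matter, so $\theta$ can be replaced by a rational vector when we apply geometric invariant theory.

Let $E$ be the affine scheme of all $\Pi^\lam$-module structures on the vector spaces $\bbV_i$, the action of $\epsilon_i$ being allowed to vary. The reductive group $L=\prod_i\GL_\C(\bbV_i)$ acts on $E$. By \cite{King}, the semistable locus $E^\theta$ has a good quotient $\fM^\theta(\lam,\bv)$. It is projective over the affine scheme $\fM^0(\lam,\bv)$, which is of finite type, and its closed points correspond to direct sums of stable modules.

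The scheme-theoretic fibre $Z=\mu^{-1}(-\lam)\subset\bM$ is a closed subscheme of $E$. Put $Z^\theta=Z\cap E^\theta$. The natural map $\pi\colon Z^\theta\to\fM^\theta(\lam,\bv)$ is affine.

\begin{defin}
The \emph{quiver scheme with stability $\theta$} is the relative spectrum
\[
\QS^\theta(\lam,\bv)=\spec_{\fM^\theta(\lam,\bv)}(\pi_*\calO_{Z^\theta})^G .
\]
It is understood to be empty if $\bv$ has a negative entry.
\end{defin}

This scheme is separated, and $\QS^0(\lam,\bv)=\spec\C[Z]^G=\QS(\lam,\bv)$. It carries the usual Poisson bracket of a reduction: extend two invariant functions locally to $\bM$, take their bracket, and restrict. Stable modules have only scalar endomorphisms. So the stable locus of $Z^\theta$ is smooth, and is a principal $G/\C^\times$-bundle over a quasi-projective symplectic variety which is open in both $\fM^\theta(\lam,\bv)$ and $\QS^\theta(\lam,\bv)$.

A \emph{family} of representations over a scheme $T$ is defined by taking the $M_i$ to be vector bundles on $T$. The stack $[E^\theta/L]$ classifies families of semistable modules of rank $\bv$. If the fibre of $M_i$ at a point is free over $R_i$, then Nakayama's lemma gives $M_i\simeq\calO_T\otimes\bbV_i$ near that point. Hence $[Z^\theta/G]$ is the open substack of locally free modules. Equivalently,
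\begin{equation}\label{eq:open}
L\times^GZ\hookrightarrow E\quad\text{is an open immersion onto the locally free locus.}
\end{equation}

\begin{rem}
In \cite{HWW} the fibre $Z$ is given its reduced structure. The isomorphisms of Section~\ref{sec:refl} and the relations among them come from stacks, so they hold for that convention too.
\end{rem}

\section{Reflection functors with stability}\label{sec:refl}

In this section we prove Theorem~\ref{thm:A}.

\subsection{Reflection functors}

Let $\alpha_i$ be the standard basis of $\Z^I$. The Weyl group acts on ranks and, dually, on stability parameters:
\[
s_i\bv=\bv-\sum_jc_{ij}v_j\,\alpha_i,\qquad (s_i\theta)_j=\theta_j-c_{ij}\theta_i .
\]
By \cite[Proposition~3.1]{TY}, where $s_i\lam$ is written $r_i(\lam)$, it acts on $R_\bd$ by
\begin{equation}\label{eq:action}
(s_i\lam)_i=-\lambda_i,\qquad
(s_i\lam)_j=\lambda_j+\sum_{h\colon j\to i}f_{\ov h}\,\epsilon_j^{f_{\ov h}-1}\tau_h(\lambda_i)\quad(j\ne i).
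\end{equation}
For rational $q\in(0,1]$ put $I(q)=\{j: qd_j\in\Z\}$ and $\lam^{[q]}=(\lambda_{j,qd_j-1})_{j\in I(q)}$. Then \eqref{eq:action} says that $s_i$ acts on $\lam^{[q]}$ by the same formula as on $\theta$ if $i\in I(q)$, and trivially otherwise.

A sequence of vertices $(i_1,\dots,i_n)$ is \emph{admissible} for $(\theta,\lam)$ if each $i_k$ is admissible for $s_{i_{k-1}}\cdots s_{i_1}(\theta,\lam)$.

\begin{thm}\label{thm:refl}
\leavevmode
\begin{enumerate}
\item[\rm(i)] If $i$ is admissible, there is an isomorphism $F_i$ between the stacks $[Z^\theta/G]$ attached to $(\theta,\lam,\bv)$ and to $s_i(\theta,\lam,\bv)$. It preserves the stable loci and induces a Poisson isomorphism $\calF_i\colon\QS^\theta(\lam,\bv)\to\QS^{s_i\theta}(s_i\lam,s_i\bv)$.
\item[\rm(ii)] Two admissible sequences with the same product in $W$ give isomorphic composites of the $F_i$ and equal composites of the $\calF_i$.
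\end{enumerate}
\end{thm}

\begin{exa}\label{ex:framed}
Suppose that a vertex $\infty$ has $d_\infty=v_\infty=1$, that $\theta_i>0$ for $i\ne\infty$, and that $\theta\cdot\bv=0$. Then semistable modules of rank $\bv$ are stable. Since $\theta$ vanishes on no root supported away from $\infty$, every sequence in $I\setminus\{\infty\}$ is admissible for every $\lam$. So the whole Weyl group of $I\setminus\{\infty\}$ acts on the family of smooth symplectic varieties attached to the triples $(w\theta,\lam,w\bv)$.
\end{exa}

The next example proves Theorem~\ref{thm:A}(iii).

\begin{exa}
Take two arrows from $0$ to $1$, with $\bd=(1,d)$, $\bv=(1,0)$ and $\lam=(0,\lambda_1)$, where $\lambda_1$ is any non-unit. Then $\QS(\lam,\bv)$ is a point and $s_1\bv=(1,2)$. The fibre $Z$ for $(s_1\lam,s_1\bv)$ consists of the pairs of $2\times2$ matrices over $R_1$ with $ab=\lambda_1$; the relation at $0$ follows by taking the trace. The entries of $ba$ are $G$-invariant. For every $t\in\C$ we have the solution
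\[
a=\begin{pmatrix}1&0\\0&\lambda_1\end{pmatrix},\quad
b=\begin{pmatrix}\lambda_1&0\\t\epsilon_1^{d-1}&1\end{pmatrix},\quad\text{with}\quad
ba=\begin{pmatrix}\lambda_1&0\\t\epsilon_1^{d-1}&\lambda_1\end{pmatrix}.
\]
So $\QS(s_1\lam,s_1\bv)$ has infinitely many points.
\end{exa}

\subsection{Proof of Theorem~\ref{thm:refl}(i)}

We use the kernel and cokernel construction of \cite{Maf,Nak,GLS,CBK}. Let $M$ be a representation satisfying the relation at $i$, and write $a=a_i$, $b=b_i$. Then $(ba+\lambda_i)b=0$ and $a(ba+\lambda_i)=0$. We replace $(M_i,a,b)$ by a triple $(M_i',a',b')$ with
\begin{equation}\label{eq:shift}
b'a'=ba+\lambda_i ,
\end{equation}
in one of two ways.
\begin{itemize}
\item If $b$ is injective, take $M_i'=\Coker b$ and let $a'$ be the projection. Call the result $F_i^+M$.
\item If $a$ is surjective, take $M_i'=\Ker a$ and let $b'$ be the inclusion. Call the result $F_i^-M$.
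\end{itemize}
In each case \eqref{eq:shift} determines the remaining map, and $a'b'=\lambda_i$. The functor $F_i^+$ for $\lam$ and the functor $F_i^-$ for $s_i\lam$ are mutually inverse.

If $\lambda_i$ is a unit, both functors are defined. In this case any triple satisfying \eqref{eq:shift} and $a'b'=\lambda_i$ is identified, through $b'$, with the one on the image of $ba+\lambda_i$. So these two equations characterize the result, and $F_i^+\simeq F_i^-$. They are also the equations defining the map of \cite{TY}.

In terms of arrows, \eqref{eq:shift} reads
\begin{equation}\label{eq:arrows}
B'_{\ov g}\,x\,B'_h=B_{\ov g}\,x\,B_h+\delta_{gh}\sgn(h)\,\tau_h(x\lambda_i)
\qquad(x\in R_i,\ t(g)=t(h)=i).
\end{equation}
Taking $g=h$ and $x=1$ and comparing with \eqref{eq:action}, we get $\mu_j'+(s_i\lam)_j=\mu_j+\lambda_j$ for $j\ne i$. Thus the relation at $j$ for $\lam$ becomes the relation at $j$ for $s_i\lam$.

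\begin{lem}\label{lem:stab}
Let $i$ be admissible and $\theta_i\ge0$. Then $F_i^+$ is an equivalence from the $\theta$-semistable $\Pi^\lam$-modules to the $s_i\theta$-semistable $\Pi^{s_i\lam}$-modules. It acts on ranks by $s_i$, and $M$ is locally free if and only if $F_i^+M$ is.
\end{lem}

\begin{proof}
The space $\Ker b$ is a submodule of $M$ supported at $i$. It vanishes if $\lambda_i$ is a unit, and also if $\theta_i>0$ and $M$ is semistable. In the same way, the quotient $\Coker a'$ of an $s_i\theta$-semistable module vanishes. It therefore suffices to compare a module $M$ having injective $b$ with $M'=F_i^+M$.

Consider the exact sequence $0\to M_i\to\wt M_i\to M_i'\to0$. With \eqref{eq:ab} it gives $\rk M'=s_i\rk M$. The ring $R_i$ is local and self-injective, so if the middle term and one end are free, then so is the other end. This proves the last assertion.

Let $(P_j)_{j\ne i}$ be the components away from $i$ of a submodule of $M$ or of $M'$. By \eqref{eq:shift}, the subspace $\wt P_i\subset\wt M_i$ is stable under both $ba$ and $b'a'$. Setting $P_i=b^{-1}(\wt P_i)$ gives the largest submodule $P\subset M$ with these components. Setting $P_i'=a'(\wt P_i)$ gives the smallest such submodule $P'\subset M'$. As $\theta_i\ge0\ge(s_i\theta)_i$, they maximize $\theta$ and $s_i\theta$ respectively among the submodules with these components. The exact sequence
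\[
0\to P_i\to\wt P_i\to P_i'\to0
\]
gives $\rk P'=s_i\rk P$, and so $(s_i\theta)(P')=\theta(P)$. Hence $M$ is semistable if and only if $M'$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}(i)]
Put $F_i=F_i^+$ if $\theta_i\ge0$ and $F_i=F_i^-$ otherwise. Then $F_iF_i\simeq\mathrm{id}$, so we may assume $\theta_i\geq0$. The cokernel of a fibrewise injective map of vector bundles is a vector bundle and commutes with base change, and dually for kernels. So Lemma~\ref{lem:stab} gives an isomorphism between the stacks $[E^\theta/L]$ which matches the open substacks $[Z^\theta/G]$. It preserves stability, since an equivalence preserves simple objects. Good quotients are categorical, so it induces an isomorphism between the schemes $\fM^\theta$. The algebra $(\pi_*\calO_{Z^\theta})^G$ is the direct image of the structure sheaf of $[Z^\theta/G]$, and we obtain $\calF_i$.

It remains to compare brackets. Let $X\subset\bM$ be the locus where $ab=-\lambda_i$ and $b$ is injective, with no relation imposed at other vertices. For the rank $s_i\bv$, let $X'$ be the locus where $a'b'=\lambda_i$ and $a'$ is surjective, and let $G_i'$ be the group at $i$. The free quotients $X/G_i$ and $X'/G_i'$ are symplectic and are identified by $F_i^+$. Some maximal minor of $b$ is invertible. So they are covered by charts in which, after reordering the basis of $\wt{\bbV}_i$,
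\[
b=\begin{pmatrix}1\\x\end{pmatrix},\quad a=\begin{pmatrix}-\lambda_i-yx&y\end{pmatrix},\qquad
a'=\begin{pmatrix}-x&1\end{pmatrix},\quad b'=\begin{pmatrix}y\\xy+\lambda_i\end{pmatrix}.
\]
The coordinates are the matrices $x,y$ over $R_i$ and the arrows not incident to $i$. Since
\[
\langle \mathrm da\wedge \mathrm db\rangle=\langle \mathrm dy\wedge \mathrm dx\rangle=-\langle \mathrm dx\wedge \mathrm dy\rangle=\langle \mathrm da'\wedge \mathrm db'\rangle,
\]
the identification is symplectic. Invariant functions on $Z^\theta$ descend to the subscheme $Z^\theta/G_i$ of $X/G_i$, and their bracket may be computed from local extensions to $X/G_i$. Hence $\calF_i$ is Poisson.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:refl}(ii)}

The idea is to deform $\epsilon_i^{d_i}=0$ to $\epsilon_i^{d_i}=z$, which removes the multiplicities, and then to specialize. This is analogous to the unfolding of an irregular singular point, as in \cite{Hir}. For $J\subset I$ let $W_J$ be generated by the $s_k$ with $k\in J$. A \emph{$J$-isomorphism} is an isomorphism of representations which is the identity at all vertices outside $J$.

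\begin{lem}\label{lem:adm}
Let $J=\{i,j\}$, where $s_is_j$ has finite order $m\geq2$. Suppose that the sequence $(i,j,i,\dots)$ of length $m$ is admissible. Then every sequence in $J$ is admissible, and no nonzero $\theta$-semistable $\Pi^\lam$-module is supported on $J$.
\end{lem}

\begin{proof}
Sequences in $J$ are walks on the $2m$-gon with vertices $w\in W_J$ and edges $\{w,s_kw\}$. Admissibility of an edge does not depend on its direction. Since $m$ consecutive edges are admissible, it suffices to show that the edge opposite to an admissible edge is admissible. Let $w_0\in W_J$ be the longest element, and define $k^*$ by $w_0\alpha_k=-\alpha_{k^*}$. What we need is that, for all parameters,
\[
(w_0\theta)_{k^*}=-\theta_k,\qquad (w_0\lam)_{k^*}(0)=\pm\lambda_k(0).
\]
The first equality is clear. For the second put $q=1/d_k$. Note that $d_{k^*}=d_k$, because either $k^*=k$, or $m=3$ and $d_i=d_j$. If $J\subset I(q)$, then $\lam^{[q]}$ transforms like $\theta$ and we are done. Otherwise $k^*=k$, the reflection $s_k$ changes the sign of $\lambda_k(0)$, and the other reflection fixes it.

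Finally, let $P$ be semistable and supported on $J$. Reflecting along a word for $w_0$ gives a module of rank $w_0\rk P\le0$. So $P=0$.
\end{proof}

The next lemma is a form of the known multiplicity-free case \cite{Lus,Maf,Nak}. We prove it in our conventions by comparing the operators attached to paths, an idea taken from \cite{Lus,Maf}.

\begin{lem}\label{lem:simply}
Suppose that all $d_k=1$, that $J$ spans a disjoint union of Dynkin diagrams, and that $\lam\cdot\beta\ne0$ for all roots $\beta$ supported on $J$. Let $M$ satisfy the relations at the vertices of $J$. Then, for $k_1,\dots,k_n\in J$, the representation $F^+_{k_n}\cdots F^+_{k_1}M$ depends up to $J$-isomorphism only on $s_{k_n}\cdots s_{k_1}$.
\end{lem}

\begin{proof}
We know that $F_k^+F_k^+\simeq\mathrm{id}$, and reflections at non-adjacent vertices commute. Let $k,l\in J$ be adjacent, and put $M'=F_k^+F_l^+F_k^+M$ and $M''=F_l^+F_k^+F_l^+M$. Call the vertices other than $k,l$ \emph{outer}. By Lemma~\ref{lem:adm} with $\theta=0$, neither $M'$ nor $M''$ has a nonzero subrepresentation or quotient supported on $\{k,l\}$. So each is a quotient of $\bigoplus_pM_{s(p)}$, where $p$ runs over the paths with outer source, and a vector in it is zero exactly when all paths with outer target kill it. It therefore suffices to show that every path with two outer ends acts in the same way on $M'$ and $M''$.

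The two representations satisfy the same relations at $k$ and $l$. These allow us to eliminate the subpaths $k\to l\to k$ and $l\to k\to l$. So we need only consider paths whose sequence of interior vertices is empty, $(k)$, $(l)$, $(k,l)$ or $(l,k)$. By \eqref{eq:arrows}, a reflection changes the operator of such a path only if it is $B_{\ov h}B_h$ and we reflect at $t(h)$. In that case it adds $\sgn(h)$ times the current parameter at $t(h)$. For either word, and at either vertex, these parameters add up to $\lambda_k+\lambda_l$.
\end{proof}

Now let $z\in\C$, and replace $R_k$ and $R_h$ by $\C[\epsilon_k]/(\epsilon_k^{d_k}-z)$ and $\C[\epsilon_h]/(\epsilon_h^{d_h}-z)$. We then speak of \emph{$z$-representations}, and we regard $\lambda_k$ as a polynomial of degree less than $d_k$. The formulas \eqref{eq:dual}, \eqref{eq:ab} and \eqref{eq:arrows} and the construction of $F_k^+$ remain valid, also in families where $z$ and $\lam$ vary. Formula \eqref{eq:action} does not involve $z$.

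\begin{lem}\label{lem:unfold}
Let $J=\{i,j\}$, where $s_is_j$ has finite order $m\ge2$. For $(z,\lam)$ in a dense subset of $\C\times R_\bd$ the following holds. If a $z$-representation $M$ satisfies the relations at $i$ and $j$, then the two $m$-fold alternating composites of $F_i^+$ and $F_j^+$ are defined on $M$ and give $J$-isomorphic results.
\end{lem}

\begin{proof}
Let $z\ne0$. Define a multiplicity-free quiver $\widehat\sQ$ whose vertices are the pairs $(k,\zeta)$ with $\zeta^{d_k}=z$. Over $h$ it has an arrow $(s(h),\zeta')\to(t(h),\zeta)$ whenever $\zeta'^{f_{\ov h}}$ and $\zeta^{f_h}$ have the same value $\eta$. Decompose each $M_k$ into eigenspaces of $\epsilon_k$. Attach to each arrow the corresponding component of $B_h$, multiplied by $\eta/d_h$ if $h\in\Omega$. This identifies $z$-representations with representations of $\widehat\sQ$.

Let $t(h)=k$, and let $e_\zeta\in R_k$ and $e_\eta\in R_h$ be the idempotents for the eigenvalues $\zeta$ and $\eta=\zeta^{f_h}$. Then
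\[
f_h\zeta^{f_h-1}=\frac{d_k}{\zeta}\cdot\frac{\eta}{d_h},\qquad
\tau_h(e_\zeta)=\frac{e_\eta}{f_h\zeta^{f_h-1}} .
\]
By the first identity, the relation at $k$ becomes the relations at the vertices $(k,\zeta)$ for the parameters
\[
\widehat\lambda_{k,\zeta}=\zeta\lambda_k(\zeta)/d_k .
\]
By the two together, $s_k$ acts on $\widehat\lam$ as the product $\widehat s_k$ of the commuting reflections $s_{k,\zeta}$, and \eqref{eq:arrows} with $x=e_\zeta$ becomes \eqref{eq:arrows} for the vertex $(k,\zeta)$. So if no $\widehat\lambda_{k,\zeta}$ vanishes, the characterization following \eqref{eq:shift} identifies $F_k^+$ with $\prod_\zeta F^+_{k,\zeta}$.

For $m=2,3,4,6$, the preimage $\widehat J$ of $J$ is a disjoint union of diagrams of type $A_1,A_2,A_3,D_4$ respectively. On each of them $\widehat s_i\widehat s_j$ is a Coxeter element, which has order $m$. So the two alternating words in $\widehat s_i,\widehat s_j$ have the same product. Lemma~\ref{lem:simply} applies as soon as $\widehat\lam$ vanishes on no root of $\widehat J$. This holds on a dense set, because $\lam\mapsto\widehat\lam$ is a linear bijection for each $z\neq0$.
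\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refl}(ii)]
By Tits~\cite{Tits}, two words with the same product can be transformed into a common word by braid moves and deletions of pairs $s_ks_k$. These operations preserve admissibility by Lemma~\ref{lem:adm}. Since $F_kF_k\simeq\mathrm{id}$, it remains to prove the braid relation in the situation of that lemma.

The relation says that going once around the $2m$-gon gives the identity, so we may check it at any vertex of the polygon. Choose one where $\theta_i,\theta_j\ge0$. Along both reduced words for $w_0$, each step is then given by $F^+$, and the final stability parameter is non-positive on $J$. Let $M$ be $\theta$-semistable, and let $M',M''$ be its two images. A submodule of $M$ supported on $J$ is supported where $\theta$ vanishes. It is thus semistable, and so it is zero by Lemma~\ref{lem:adm}. Dually, $M'$ and $M''$ have no nonzero quotient supported on $J$; that is, they are generated by their components outside $J$.

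The $z$-representations on the free modules $R_k^{v_k}$ form a vector bundle over the space $\mathcal B=\C\times R_\bd$ of all parameters. Its fibre at $(0,\lam)$ is $\bM$. Let $Y$ be the closed subscheme of this bundle defined by the relations at $i$ and $j$ only. It contains $Z^\theta$ as a locally closed subscheme. An element of $\g_i\oplus\g_j$ stabilizing a point of $Z^\theta$ is an endomorphism with image supported on $J$, hence is zero. So the moment map $(\mu_i,\mu_j)$ is a submersion on $\bM$ at that point, and $Y\to\mathcal B$ is smooth there.

Let $T\subset Y$ be the open set where $Y\to\mathcal B$ is smooth, both composites are defined, and both results are generated by their components outside $J$. We have shown that $T\supset Z^\theta$. The scheme $T$ is reduced and $T\to\mathcal B$ is open. In particular the points to which Lemma~\ref{lem:unfold} applies are dense in $T$.

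Apply the two composites to the tautological family $\mathcal M$ on $T$. The resulting families $\mathcal M'$ and $\mathcal M''$ are both quotients of
\[
\mathcal P=\bigoplus_p\mathcal M_{s(p)},
\]
where $p$ runs over the paths in the arrows $h$ and the loops $\epsilon_k$ that start outside $J$. By Lemma~\ref{lem:unfold}, a local section of $\Ker(\mathcal P\to\mathcal M')$ has an image in the vector bundle $\mathcal M''$ which vanishes at a dense set of points. That image is therefore zero. By symmetry the two kernels coincide, and we obtain a $J$-isomorphism $\mathcal M'\simeq\mathcal M''$ over all of $T$.

Restrict it to $Z^\theta$. Since $\mathcal M'$ is generated outside $J$, a $J$-isomorphism is unique, even after base change. So it is $G$-equivariant, and it is an isomorphism between the two morphisms of stacks. Consequently the two composites of the $\calF_k$ agree after composition with $Z^\theta\to\QS^\theta(\lam,\bv)$. This map is schematically dominant and their target is separated, so they are equal.
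\end{proof}

\section{Local regularization}\label{sec:reg}

In this section we prove Theorem~\ref{thm:B}, by finding conditions under which the open immersion \eqref{eq:open} is an isomorphism.

\subsection{Regular parameters}

\begin{defin}
The parameter $\lam$ is \emph{$\bv$-regular} if every $\Pi^\lam$-module $M$ with $\rk M\le\bv$ is locally free.
\end{defin}

For a nonempty set $K\subset I$ put $c(K)=\gcd(d_i:i\in K)$. Thus a cluster $K$ is a connected component of $\{i: c(K)\mid d_i\}$. For a positive root $\beta$, let $c(\beta)$ be the value of $c$ on its support.

\begin{thm}\label{thm:regular}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $(\sQ,\bd)$ be laminar. Then $\lam$ is $\bv$-regular provided that
\begin{equation}\label{eq:hyper}
\sum_{i:\,\beta_i\ne0}\beta_i\,\lambda_{i,\,d_i/c(\beta)-1}\ne0
\end{equation}
for all positive roots $\beta$ with $c(\beta)>1$ and $\beta\le c(\beta)\bv$.
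\item[\rm(ii)] If $(\sQ,\bd)$ is not laminar and all $v_i\ge1$, then no $\lam$ is $\bv$-regular.
\end{enumerate}
\end{thm}

For a root supported on a leg of constant multiplicity, \eqref{eq:hyper} is the condition $\lambda_i(0)+\dots+\lambda_j(0)\ne0$ of \cite{TY}. We need two lemmas. The first follows the standard reflection argument of \cite{CBH}.

\begin{lem}\label{lem:root}
The rank $\beta$ of a locally free simple $\Pi^\lam$-module $S$ is a positive root.
\end{lem}

\begin{proof}
We use induction on $\sum_i\beta_i$. The support of $\beta$ is connected. If it is a single vertex $i$, then $\beta=\alpha_i$. If $\sum_jc_{ij}\beta_j\le0$ for all $i$, then $\beta$ is an imaginary root by \cite[Theorem~5.4]{Kac}.

In the remaining case choose $i$ with $\sum_jc_{ij}\beta_j>0$. The free module $\wt S_i$ then has rank less than $2\beta_i$. By simplicity $b_i$ is injective and $a_i$ is surjective. Both maps split, so they keep these properties modulo $\epsilon_i$. Their composite modulo $\epsilon_i$ is therefore nonzero, which means that $\lambda_i$ is a unit. By Lemma~\ref{lem:stab} with $\theta=0$, the module $F_iS$ is locally free and simple, of smaller rank $s_i\beta$.
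\end{proof}

For $c\mid d_i$, say that an $R_i$-module is \emph{$c$-induced} if the sizes of all Jordan blocks of $\epsilon_i$ are multiples of $d_i/c$. Thus $1$-induced means free. Call a cluster \emph{void} if it supports no nonzero $\Pi^\lam$-module of rank at most $\bv$. In the laminar case, the clusters strictly containing a cluster $K$ form a chain. Let $c^+(K)$ be the value of $c$ on the smallest of them, or $1$ if there is none. It divides $c(K)$.

\begin{lem}\label{lem:key}
Let $(\sQ,\bd)$ be laminar, $K$ a cluster, $i\in K$, and $M$ a $\Pi^\lam$-module with $\rk M\le\bv$.
\begin{enumerate}
\item[\rm(a)] If all clusters strictly contained in $K$ are void, then $M_i$ is $c(K)$-induced.
\item[\rm(b)] If $K$ is void, then $M_i$ is $c^+(K)$-induced.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|K|$. If $K$ is the smallest cluster containing $i$, then $c(K)=d_i$ and (a) is trivial. Otherwise (a) follows from (b) for the largest cluster $K'$ with $i\in K'\subsetneq K$.

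For (b), write $c=c(K)$ and $c^+=c^+(K)$. For $k\in K$ let $N$ act on $M_k$ as $\epsilon_k^{d_k/c}$. It commutes with the arrows inside $K$. On vector spaces $V$ with a nilpotent operator $N$, consider the linear functor
\[
\Phi_n(V)=(\Ker N\cap N^{n-1}V)/(\Ker N\cap N^nV).
\]
The dimension of $\Phi_n(V)$ is the number of Jordan blocks of size $n$. Fix $n$ not divisible by $c/c^+$.

Let $h$ be an arrow with $k=t(h)\in K$ and $s(h)\notin K$. The component of $\{j:d_h\mid d_j\}$ containing $h$ meets $K$ and is not contained in it. So it strictly contains $K$, and $d_h\mid c^+$. On $R_k\otimes_{R_h}M_{s(h)}$ all Jordan blocks of $N$ have size divisible by $c/d_h$, hence by $c/c^+$. Thus $\Phi_n$ kills this module. The $h$-term of $\mu_k=a_kb_k$ factors $R_k$-linearly through it, so $\Phi_n$ kills that term.

It follows that the spaces $\Phi_n(M_k)$, $k\in K$, with the maps induced by the $\epsilon_k$ and by the arrows inside $K$, form a $\Pi^\lam$-module. Its rank is at most $\bv$, so it is zero. Hence all blocks of $N$ on $M_i$ have size divisible by $c/c^+$. By (a), each block of $\epsilon_i$ has size $rd_i/c$ for some integer $r$, and it splits into blocks of $N$ of size $r$. So $M_i$ is $c^+$-induced.
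\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}(i)]
We claim that every cluster $K$ with $c(K)>1$ is void. Otherwise take a minimal counterexample $K$, put $c=c(K)$, and let $S$ be a simple module of rank at most $\bv$ supported on $K$. The nilpotent endomorphism $(\epsilon_k^{d_k/c})_{k\in K}$ of $S$ is zero. By Lemma~\ref{lem:key}(a), all Jordan blocks of $\epsilon_k$ on $S_k$ then have size exactly $d_k/c$.

So $S$ is a locally free simple module for the subquiver $K$ with multiplicities $d_k/c$ and parameters $\lambda_k\bmod\epsilon_k^{d_k/c}$. Dividing the multiplicities by $c$ changes neither the $f_h$ nor the Cartan matrix. By Lemma~\ref{lem:root}, $\beta=c\rk S$ is a positive root, and $\beta\le c\bv$. Its support lies in a component of $\{k:c(\beta)\mid d_k\}$. This component is a non-void cluster inside $K$, so it equals $K$, and $c(\beta)=c$. Now \eqref{eq:level} for the multiplicities $d_k/c$ contradicts \eqref{eq:hyper}. This proves the claim.

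Finally apply Lemma~\ref{lem:key} to each connected component $K$ of $\sQ$. All clusters strictly inside $K$ have $c>1$. So part (a), if $c(K)=1$, or part (b), if $c(K)>1$, shows that $M_i$ is free for every $i\in K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}(ii)]
Take clusters $K,K'$ which meet, neither containing the other. Then $c(K)\ne c(K')$, and we may assume that $c=c(K)<c(K')$. Since $K'$ is connected, it contains an arrow $h\in H$ from a vertex $j\notin K$ to a vertex $i\in K$. We have $d_h>c$ and $c\nmid d_h$. In particular $c>1$, and with $f=f_h$ we can write
\[
d_i/c=rf+e,\qquad r\ge1,\quad 0<e<f .
\]
Put $M_k=R_k/(\epsilon_k^{d_k/c})$ for $k\in K$, put $M_j=R_j/(\epsilon_h^r)$, and let the other $M_k$ be zero. It suffices to make this into a $\Pi^\lam$-module. Only $h$, $\ov h$ and the arrows inside $K$ will be nonzero.

For $u\in R_j$ define
\[
B_{\ov h}(x)=\tau_h(x),\qquad
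\sgn(h)B_h(x)=\epsilon_i^{f-1}\tau_{\ov h}(\lambda_jx)+\epsilon_i^{e+f-1}\tau_{\ov h}(ux).
\]
These maps descend to $M_i$ and $M_j$, because $rf\le d_i/c\le rf+f-1$. As $0<e<f$, we have $\tau_h(\epsilon_i^{e+f-1})=0$. So $\sgn(h)B_{\ov h}B_h(x)=\tau_{\ov h}(\lambda_jx)$, and \eqref{eq:dual} gives $\mu_j=-\lambda_j$ for every $u$. Again by \eqref{eq:dual}, the contribution of $h$ to $\mu_i$ is multiplication by
\[
\epsilon_i^{f-1}\tau_{\ov h}(\lambda_j)+\epsilon_i^{e+f-1}\tau_{\ov h}(u).
\]
Choosing $\tau_{\ov h}(u)=t\epsilon_h^{r-1}$ makes the second term $t\epsilon_i^{d_i/c-1}$, where $t\in\C$ is arbitrary.

The arrows inside $K$ form a locally free representation of rank $(1,\dots,1)$ for the multiplicities $d_k/c$; we now use the corresponding rings. For $g\in\Omega$ inside $K$ set $B_g=\tau_{\ov g}$. Suppose that $(\xi_k)\in\bigoplus_{k\in K}M_k$, acting by multiplication, commutes with these maps. Evaluating at $\epsilon_{s(g)}^{f_{\ov g}-1}$ shows that $\xi_{t(g)}$ is a polynomial in $\epsilon_g$, and then \eqref{eq:dual} gives $\xi_{s(g)}=\xi_{t(g)}$. Since $K$ is connected and the numbers $d_k/c$ have no common factor, all $\xi_k$ equal the same constant.

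The moment map is linear in the remaining maps $B_{\ov g}$, and its image is the annihilator of the stabilizer just computed. So the arrows inside $K$ can contribute to $(\mu_k)_{k\in K}$ any tuple whose coefficients of $\epsilon_k^{d_k/c-1}$ add up to zero. After choosing $t$ suitably, we can therefore satisfy all relations in $K$.
\end{proof}

\subsection{Local structure of regular quiver schemes}

\begin{thm}\label{thm:local}
Let $\lam$ be $\bv$-regular. Then $\QS^\theta(\lam,\bv)=\fM^\theta(\lam,\bv)$ for all $\theta$. In particular this scheme is projective over $\QS(\lam,\bv)$, which is of finite type.

Consider a closed point $\bigoplus_kS_k^{\oplus n_k}$, where the $S_k$ are pairwise non-isomorphic stable modules of ranks $\beta_k$. Let $\check\sQ$ be a multiplicity-free quiver with $1-(\beta_k,\beta_k)/2$ loops at the vertex $k$ and $-(\beta_k,\beta_l)$ arrows between $k$ and $l\ne k$. Then the completed local ring at this point is isomorphic to that of the quiver scheme of $\check\sQ$, with parameter $0$ and dimension vector $(n_k)$, at the origin.
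\end{thm}

\begin{proof}
By \eqref{eq:open} and regularity, $E=L\times^GZ$. Hence $(\pi_*\calO_{Z^\theta})^G$ is the structure sheaf of $\fM^\theta(\lam,\bv)$. This proves the first assertion.

For the second we adapt the slice argument of \cite{CB}. Let $x\in Z^\theta$ represent the given module. Although $G$ is not reductive, the stabilizer $G_x=\prod_k\GL_{n_k}(\C)$ is. Choose $G_x$-stable decompositions $\g=\g_x\oplus\mathfrak m$ and $\bM=\g x\oplus C$, and put $Z_C=Z\cap(x+C)$. The map $G\times^{G_x}(x+C)\to\bM$ is \'etale at $[1,x]$. Restricting it to $Z$ and inducing to $L$, we see that
\[
L\times^{G_x}Z_C\to E
\]
is \'etale at $[1,x]$.

Pass to the affine open set where a semi-invariant for $\theta$, nonzero at $x$, does not vanish. There our map sends the closed orbit of $[1,x]$ bijectively onto the closed orbit of $x$. By Luna's fundamental lemma \cite{Luna,Dre}, an equivariant map of affine schemes of finite type with these properties, for a reductive group, induces a map of quotients which is \'etale at the given point. So $\fM^\theta(\lam,\bv)$ and $Z_C/\!/G_x$ have the same completed local ring at $x$.

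Let $\Sigma\subset x+C$ be the zero scheme of $(\mu+\lam)|_{\mathfrak m}$. Since $\lam$ is $G$-invariant, $\g x\subset(\g x)^\perp=\Ker \mathrm d\mu_x$. It follows that $\Sigma$ is smooth at $x$, with tangent space
\[
U=C\cap(\g x)^\perp\simeq(\g x)^\perp/\g x .
\]
Thus $\omega$ is symplectic on $\Sigma$ near $x$. The function $(\mu+\lam)|_{\g_x}$ is a moment map on $\Sigma$ which vanishes at $x$, and its zero scheme is $Z_C$. By the equivariant formal Darboux theorem, the completion of $Z_C$ at $x$ is $G_x$-isomorphic to the completion at $0$ of the zero fibre of the quadratic moment map on $U$.

By regularity the $S_k$ are locally free. The complex $\g\to\bM\to\g^*$ has cohomology $\g_x$, $U$, $\g_x^*$, and it splits into blocks indexed by the pairs $(k,l)$. This gives $U=\bigoplus_{k,l}U_{kl}\otimes\Hom(\C^{n_k},\C^{n_l})$, with
\[
\dim U_{kl}=\sum_{h\in H}\frac{d_{s(h)}d_{t(h)}}{d_h}\beta_{k,s(h)}\beta_{l,t(h)}-2\sum_id_i\beta_{k,i}\beta_{l,i}+2\delta_{kl}
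=2\delta_{kl}-(\beta_k,\beta_l).
\]
So $U$ is isomorphic, as a $G_x$-module, to the representation space of the double of $\check\sQ$. Two symplectic representations of a reductive group which are isomorphic as modules are symplectically isomorphic \cite[Theorem~2.1]{Knop}. Taking $G_x$-invariants completes the proof.
\end{proof}

\begin{rem}
For $\bv$-regular $\lam$ we also have $\C[Z_{\mathrm{red}}]^G=\C[E_{\mathrm{red}}]^L$. So the quiver scheme in the reduced convention of \cite{HWW} is $\QS(\lam,\bv)_{\mathrm{red}}$. It is normal, because reduced multiplicity-free quiver varieties are normal \cite{CB}.
\end{rem}

Some condition on $\lam$ is needed, even for a single leg of length one. The following example proves Theorem~\ref{thm:B}(iii).

\begin{exa}
Take one arrow $0\to1$, with $\bd=(1,d)$, $\bv=(1,1)$ and $\lam=0$. Write $R=\C[\epsilon]/(\epsilon^d)$. Then
\[
Z=\{(x,y)\in R^2: xy=0\},
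\]
and $G$ acts through $u\in R^\times$ by $(x,y)\mapsto(ux,u^{-1}y)$. Let $x_k,y_k$ be the coefficients of $\epsilon^k$ in $x,y$.

(i) Let $d=2$. Then $\C[Z]^{\C^\times}=\C[p,q]/(p^2)$, where $p=x_0y_1=-x_1y_0$ and $q=x_1y_1$. The unit $1+t\epsilon$ fixes $p$ and sends $q$ to $q+2tp$. Hence $\C[Z]^G=\C\oplus p\,\C[q]$, which is not Noetherian.

(ii) Let $d=4$, and give $Z$ its reduced structure. Its components are $Z_k=\epsilon^kR\times\epsilon^{4-k}R$ for $0\le k\le4$. The functions $p=x_2y_2$ and $q=x_2y_3+x_3y_2$ are invariant on $Z_2$, and $p$ vanishes on the other components. So every element of $p\,\C[p,q]$ is invariant. Restriction to the points $(\epsilon^2,p\epsilon^2+q\epsilon^3)$ gives a homomorphism $\C[Z_{\mathrm{red}}]^G\to\C[p,q]$. For any invariant $\varphi$, acting by the unit $t+\epsilon$ shows that
\[
\varphi(\epsilon^2,q\epsilon^3)=\lim_{t\to0}\varphi(t\epsilon+\epsilon^2,q\epsilon^3)=\lim_{t\to0}\varphi(\epsilon,tq\epsilon^3)=\varphi(\epsilon,0),
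\]
which does not depend on $q$. So the image of the homomorphism is $\C\oplus p\,\C[p,q]$. This ring is not Noetherian, and therefore neither is $\C[Z_{\mathrm{red}}]^G$.
\end{exa}

\begin{thebibliography}{99}
\bibitem{BK} P.~Baumann and J.~Kamnitzer, Preprojective algebras and MV polytopes, \emph{Represent. Theory} 16 (2012), 152--188.
\bibitem{CB} W.~Crawley-Boevey, Normality of Marsden--Weinstein reductions for representations of quivers, \emph{Math. Ann.} 325 (2003), 55--79.
\bibitem{CBH} W.~Crawley-Boevey and M.~P.~Holland, Noncommutative deformations of Kleinian singularities, \emph{Duke Math. J.} 92 (1998), 605--635.
\bibitem{CBK} W.~Crawley-Boevey and Y.~Kimura, On deformed preprojective algebras, arXiv:2108.00795.
\bibitem{Dre} J.-M.~Dr\'ezet, Luna's slice theorem and applications, in \emph{Algebraic group actions and quotients}, Hindawi, 2004, 39--89.
\bibitem{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, Quivers with relations for symmetrizable Cartan matrices I: Foundations, \emph{Invent. Math.} 209 (2017), 61--158.
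\bibitem{HWW} T.~Hausel, M.~L.~Wong and D.~Wyss, Arithmetic and metric aspects of open de Rham spaces, arXiv:1807.04057.
\bibitem{Hir} K.~Hiroe, Deformation of moduli spaces of meromorphic $G$-connections on $\mathbb P^1$ via unfolding of irregular singularities, preprint, 2024.
\bibitem{HJV} V.~Hoskins, J.~Jackson and T.~Vernet, Moduli spaces of representations of quivers with multiplicities via non-reductive GIT, arXiv:2510.24559.
\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem{King} A.~D.~King, Moduli of representations of finite-dimensional algebras, \emph{Quart. J. Math. Oxford} 45 (1994), 515--530.
\bibitem{Knop} F.~Knop, Classification of multiplicity free symplectic representations, \emph{J. Algebra} 301 (2006), 531--553.
\bibitem{Luna} D.~Luna, Slices \'etales, \emph{Bull. Soc. Math. France, M\'emoire} 33 (1973), 81--105.
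\bibitem{Lus} G.~Lusztig, Quiver varieties and Weyl group actions, \emph{Ann. Inst. Fourier} 50 (2000), 461--489.
\bibitem{Maf} A.~Maffei, A remark on quiver varieties and Weyl groups, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 1 (2002), 649--686.
\bibitem{Nak} H.~Nakajima, Reflection functors for quiver varieties and Weyl group actions, \emph{Math. Ann.} 327 (2003), 671--721.
\bibitem{Neg} A.~Negu\c{t}, Reflection functors for non-simply-laced quiver varieties, arXiv:2610.30065.
\bibitem{SY} Y.~Sekiya and K.~Yamaura, Tilting theoretical approach to moduli spaces over preprojective algebras, arXiv:1008.4451.
\bibitem{TY} R.~Terada and D.~Yamakawa, Symmetries of quiver schemes, arXiv:2404.10424.
\bibitem{Tits} J.~Tits, Le probl\`eme des mots dans les groupes de Coxeter, in \emph{Symposia Mathematica}, Vol.~1, Academic Press, 1969, 175--185.
\bibitem{Yam} D.~Yamakawa, Quiver varieties with multiplicities, Weyl groups of non-symmetric Kac--Moody algebras, and Painlev\'e equations, \emph{SIGMA} 6 (2010), 087.
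\end{thebibliography}

\end{document}
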